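\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof that counterexamples to ULC are HAW]{A short proof of the winning property of counterexamples to the uniform Littlewood conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neckrasov, Wu, and Yang showed that the pairs $(x,y)\in\RR^2$ with
$$
\limsup_{Q\to+\infty}Q\cdot\min_{1\leq q\leq Q}\la qx\ra\la qy\ra>0
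$$
form a hyperplane absolute winning set. They also showed that the upper limit may be replaced by the lower limit along any sequence $Q_m\nearrow+\infty$ with $Q_{m+1}\gg Q_m^\tau$ for some $\tau>1$. In this paper, we give a short elementary proof of both results. We describe an explicit strategy in the hyperplane absolute game itself, which uses a bounded number of rational lines at each scale. The only arithmetic tool is the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Littlewood's conjecture and its uniform analogue}
We write $\la x\ra=\min_{p\in\ZZ}|x-p|$ for a real number $x$. The following problem goes back to the 1930s.

\begin{conjecture}[Littlewood]
All real numbers $x$ and $y$ satisfy
$$
\liminf_{q\to+\infty}q\cdot\la qx\ra\la qy\ra=0.
$$
\end{conjecture}

By a theorem of Einsiedler, Katok, and Lindenstrauss \cite{EKL06}, the exceptions, if there are any, form a set of Hausdorff dimension zero. Bandi, Fregoli, and Kleinbock \cite{BFK25} introduced the stronger property
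\begin{equation}\label{E:ULC}
\limsup_{Q\to+\infty}Q\cdot\min_{1\leq q\leq Q}\la qx\ra\la qy\ra=0.
\end{equation}
They established it for almost every pair and asked whether it holds for all pairs.

Schleischitz \cite{Sch26} answered this in the negative by showing that \eqref{E:ULC} fails on a residual set. Further constructions are due to Moshchevitin \cite{Mos26} and to Shulga \cite{Shu26}, whose counterexamples have Hausdorff dimension at least $3/2$. Neckrasov, Wu, and Yang \cite{NWY26} proved that the counterexamples form a \textit{hyperplane absolute winning} (HAW) set; the definition is recalled in Section \ref{S:game}. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{NWY26}}]\label{T:main}
The set
$$
E:=\left\{(x,y)\in\RR^2:\limsup_{Q\to+\infty}Q\cdot\min_{1\leq q\leq Q}\la qx\ra\la qy\ra>0\right\}
$$
is HAW on $\RR^2$, and therefore has Hausdorff dimension $2$.
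\end{theorem}

\subsection{A refinement of Theorem \ref{T:main} along fixed sequences}
The same authors showed that the values of $Q$ can be prescribed in advance, provided that they grow doubly exponentially \cite[Theorem 1.6]{NWY26}. Our argument gives this stronger result directly, with a lower bound that is polynomial in the parameter of the game.

\begin{theorem}\label{T:seq}
Let $\bQ=(Q_m)_{m\geq0}$ be a real sequence with $1<Q_0<Q_1<\cdots$ and $Q_m\to+\infty$. Assume that $\inf_{m}Q_{m+1}/Q_m^\tau>0$ for some $\tau>1$. Then the set
$$
E_{\bQ}:=\left\{(x,y)\in\RR^2:\liminf_{m\to+\infty}Q_m\cdot\min_{1\leq q\leq Q_m}\la qx\ra\la qy\ra>0\right\}
$$
is HAW on $\RR^2$. More precisely, there is $C=C(\bQ)>0$ such that for every $\beta\in(0,\frac13)$, the pairs for which this lower limit is at least $\beta^C$ form a $\beta$-HAW set.
\end{theorem}

The lower bound has to depend on $\beta$: Mirzadeh \cite{Mir26} proved that for each $c>0$, the set where the upper limit in \eqref{E:ULC} is at least $c$ has dimension less than $2$. The paper \cite{NWY26} also contains separate results on curves and lines, which we do not treat here.

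\subsection{Organization of the paper and idea of the proof}
In Section \ref{S:game}, we recall the game and observe that Alice can avoid a bounded number of lines at each scale. Section \ref{S:lines} contains two lemmata on rational lines, and Section \ref{S:win} proves both theorems.

The arithmetic starting point is the same as in \cite{NWY26}. To a good rational approximation with denominator $q$ one attaches a rational line of small height $\xi$, and one deals with it at a scale governed by $q\xi$. This device comes from the work of Badziahin, Pollington, and Velani \cite{BPV11} and of An \cite{An16}. As in \cite{NWY26}, we also use that an upper bound for $Q\la qx\ra\la qy\ra$ gives a bound for $q\la qx\ra\la qy\ra$ that is better by the factor $Q/q$. The simplification comes from two changes.

First, we use no weights. In \cite{NWY26}, the hyperbolic region around a rational point is covered by two strips and a continuum of weighted rectangles. These are controlled by two simplex lemmata, the main one of which selects a line of extremal weight. We attach a line directly to the approximation, and among the lines of comparable height near Bob's ball we select those with the smallest coefficient of $x$ or of $y$. The resulting Lemma \ref{L:two} keeps the integrality argument of \cite{An16} and \cite[Lemma 3.4]{NWY26}, and it replaces the covering and both simplex lemmata.

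Second, we use no potentials. Unboundedly many ranges of denominators are relevant at a single scale. In \cite{NWY26}, as in the work of Nesharim and Simmons \cite{NS14}, they are summed in the hyperplane potential game, and one concludes by the equivalence of that game with the absolute game \cite[Theorem C.8]{FSU18}. We use the factor $Q/q$ differently: it allows both the height and the scale to be rounded to powers of a number $\lambda$ that is itself roughly a small power of $Q/q$. Boundedly many ranges of heights then suffice for each $\lambda$, and different values of $\lambda$ can be assigned to different scales. For this assignment we split $\NN$ into the odd multiples of $1,2,4,\ldots$, as Schmidt \cite{Sch66} did to intersect countably many winning sets. Small denominators need no separate treatment, and there is no induction on $m$.

\section{Preliminaries on the Hyperplane Absolute Game}\label{S:game}

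\subsection{The game on $\RR^2$}
All balls are closed and Euclidean. The following game, with parameter $\beta\in(0,\frac13)$, is due to Broderick, Fishman, Kleinbock, Reich, and Weiss \cite{BFKRW12}. Bob opens with a ball $B_0$ of radius $\rho_0>0$. At turn $t\geq0$, Alice sees Bob's ball $B_t$ of radius $\rho_t$ and deletes the closed $w$-neighborhood of a line of her choice, where $0<w\leq\beta\rho_t$. Bob replies with a ball $B_{t+1}\subset B_t$ of radius $\rho_{t+1}\geq\beta\rho_t$ that misses the deleted set. Such a ball exists because $\beta<\frac13$.

A set $S\subset\RR^2$ is \textsl{$\beta$-HAW} if Alice can force $\bigcap_tB_t$ to meet $S$. It is \textsl{HAW} if this holds for every $\beta\in(0,\frac13)$. Some authors award the game to Alice when $\rho_t\not\to0$. This makes no difference here, since our strategy forces $\rho_t\to0$.

Every HAW subset of $\RR^2$ is winning for Schmidt's game \cite[Proposition 2.3(a)]{BFKRW12}, and so has Hausdorff dimension $2$ \cite{Sch66}. This is the only result we quote, and it is needed only for the dimension statement in Theorem \ref{T:main}.

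\subsection{Deleting several lines at each scale}
We group the turns according to the size of Bob's ball, in the usual way.

\begin{lemma}\label{L:game}
Let $\beta\in(0,\frac13)$, $K\in\NN$, and $R=\beta^{-K}$. Suppose that a set $\cL_n(D)$ of at most $K$ lines is given for every $n\geq1$ and every ball $D$ of radius $R^{-n}$. Then Alice can force Bob's balls to shrink to a point $z$ with the following property: for all sufficiently large $n$, there is a ball $D_n\ni z$ of radius $R^{-n}$ such that
\begin{equation}\label{E:avoid}
\dist(z,L)>R^{-n-2}\quad\text{for all }L\in\cL_n(D_n).
\end{equation}
\end{lemma}

\begin{proof}
For each $n\geq1$ with $R^{-n}<\rho_0$, let the $n$-th stage consist of the turns $t$ with $R^{-n-1}<\rho_t\leq R^{-n}$. If $t$ is the first turn with $\rho_t\leq R^{-n}$, then $t\geq1$ and
$$
\rho_{t+j}\geq\beta^{j+1}\rho_{t-1}>R^{-n-1}\qquad(0\leq j<K).
$$
So the stage lasts at least $K$ turns. Let $D_n$ be the ball of radius $R^{-n}$ concentric with $B_t$. In the first turns of the stage, Alice deletes the $R^{-n-2}$-neighborhoods of the lines in $\cL_n(D_n)$, one at a time. These moves are legal because $R^{-n-2}\leq\beta R^{-n-1}$.

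At all remaining turns of the game she deletes a neighborhood of a line through the center of Bob's ball, which forces him to at least halve the radius. Hence every stage is reached and is finite, and the balls shrink to a point $z$. This point lies in every $D_n$ and in no deleted set.
\end{proof}

\section{Attached Lines and Extremal Lines}\label{S:lines}

By a \textsl{form} we mean a function $\ell(x,y)=ax+by+c$ with $a,b,c\in\ZZ$ and $(a,b)\neq(0,0)$. The coefficients need not be coprime. The \textsl{height} of $\ell$ is $\xi(\ell):=\max\{|a|,|b|\}$, and $L_\ell$ denotes the line $\{\ell=0\}$. For all $z\in\RR^2$ we have
\begin{equation}\label{E:dist}
\xi(\ell)\,\dist(z,L_\ell)\leq|\ell(z)|\leq2\,\xi(\ell)\,\dist(z,L_\ell).
\end{equation}
Given $z=(x,y)\in\RR^2$ and $q\in\NN$, we write
$$
qx=p+X,\quad qy=r+Y,\qquad\text{where }p,r\in\ZZ,\ |X|=\la qx\ra,\ |Y|=\la qy\ra.
$$
Then every form satisfies
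\begin{equation}\label{E:integer}
q\,\ell(z)-(aX+bY)=ap+br+cq\in\ZZ.
\end{equation}

\subsection{The line attached to an approximation}
The first lemma is a version of \cite[Lemma 3.1]{An16} without weights.

\begin{lemma}\label{L:attach}
Let $z=(x,y)\in\RR^2$, $q\in\NN$, and $\delta>0$ satisfy $q\la qx\ra\la qy\ra\leq\delta^2$. Then there is a form $\ell$ with $\xi(\ell)\leq q$ and
\begin{equation}\label{E:attach}
|aX|\leq\delta,\qquad|bY|\leq\delta,\qquad q|\ell(z)|\leq2\delta.
\end{equation}
\end{lemma}

\begin{proof}
If $q|X|\leq\delta$, take $(a,b,c)=(q,0,-p)$. If $q|Y|\leq\delta$, take $(a,b,c)=(0,q,-r)$. Otherwise the numbers $U=\delta/|X|$ and $V=\delta/|Y|$ are less than $q$, and $UV\geq q$. The rectangle $[0,U]\times[0,V]$ contains $(\lfloor U\rfloor+1)(\lfloor V\rfloor+1)>q$ integer points $(u,v)$, so two of them give the same residue $up+vr$ modulo $q$. Their difference $(a,b)\neq(0,0)$ satisfies $|a|\leq U$, $|b|\leq V$, and $ap+br+cq=0$ for some $c\in\ZZ$. This gives $\xi(\ell)\leq q$ and the first two inequalities in \eqref{E:attach}. The third follows from \eqref{E:integer}.
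\end{proof}

\subsection{The two extremal lines}
Let $D$ be a ball of radius $\rho$, and let $\lambda\geq7$ and $M>0$. Consider the family
$$
\cF:=\{\ell:\ M\leq\xi(\ell)<\lambda M,\ \ \dist(D,L_\ell)\leq\rho\}.
$$
If $\cF$ is nonempty, fix one form in $\cF$ with the least $|a|$ and one with the least $|b|$, and let $\Lambda(D,\lambda,M)$ consist of their lines. Otherwise put $\Lambda(D,\lambda,M)=\varnothing$. Thus $\Lambda(D,\lambda,M)$ has at most two elements, and it does not depend on any point $z$ or denominator $q$.

\begin{lemma}\label{L:two}
Let $z\in D$ and $q\in\NN$, and let $\ell$ be a form satisfying \eqref{E:attach} with $\delta=\lambda^{-9}$. Suppose that its height $\xi=\xi(\ell)$ satisfies
\begin{equation}\label{E:scale}
M\leq\xi<\lambda M\qquad\text{and}\qquad\lambda^{-4}\leq\rho q\xi\leq\lambda^{-2}.
\end{equation}
Then $\dist(z,L)\leq\lambda^{-2}\rho$ for some $L\in\Lambda(D,\lambda,M)$.
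\end{lemma}

\begin{proof}
By \eqref{E:dist}, \eqref{E:attach}, and \eqref{E:scale},
$$
\dist(z,L_\ell)\leq\frac{2\delta}{q\xi}\leq2\lambda^4\delta\rho\leq\rho,
$$
so $\ell\in\cF$. By symmetry we may assume that $|X|\leq|Y|$. Then both $|aX|$ and $|bX|$ are at most $\delta$, that is, $\xi|X|\leq\delta$.

Let $\ell'(x,y)=a'x+b'y+c'$ be the chosen form in $\cF$ with the least $|b'|$, and let $\xi'$ be its height. Since $\ell$ and $\ell'$ both belong to $\cF$, we have
$$
|b'|\leq|b|,\qquad\lambda^{-1}\xi<\xi'<\lambda\xi,\qquad\dist(z,L_{\ell'})\leq3\rho.
$$
It follows that
$$
|a'X+b'Y|\leq\lambda\xi|X|+|bY|\leq2\lambda\delta
\qquad\text{and}\qquad
q|\ell'(z)|\leq6\lambda\rho q\xi\leq6\lambda^{-1}.
$$
As $2\lambda^{-8}+6\lambda^{-1}<1$, the integer \eqref{E:integer} associated with $\ell'$ is zero. So $q\,\ell'(z)=a'X+b'Y$, and
$$
\dist(z,L_{\ell'})\leq\frac{2\lambda\delta}{q\xi'}\leq\frac{2\lambda^2\delta}{q\xi}\leq2\lambda^6\delta\rho=2\lambda^{-3}\rho\leq\lambda^{-2}\rho.
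$$
Thus $L=L_{\ell'}$ has the required property.
\end{proof}

\section{The Winning Strategy and Proofs of Theorems \ref{T:main} and \ref{T:seq}}\label{S:win}

\subsection{The constants and Alice's lines}\label{SS:lines}
Let $\bQ$ be as in Theorem \ref{T:seq}. We use its growth only through the following fact: there is $N\in\NN$ such that
\begin{equation}\label{E:count}
\#\{m:T\leq Q_m\leq T^{54}\}\leq N\qquad\text{for all }T\geq1.
\end{equation}
Indeed, fix $\sigma\in(1,\tau)$. There is $m_0$ such that $Q_{m+1}\geq Q_m^\sigma$ for all $m\geq m_0$. If $m\geq m_0$ and both $Q_m$ and $Q_{m+j}$ lie in $[T,T^{54}]$, then $\sigma^j\leq54$, which bounds $j$.

Given $\beta\in(0,\frac13)$, put
$$
K:=76N,\qquad R:=\beta^{-K}>7.
$$
For $n\geq1$, put $\lambda_n:=R^h$, where $h\in\{1,2,4,\ldots\}$ is the largest power of $2$ dividing $n$. For a ball $D$ of radius $R^{-n}$, define
\begin{equation}\label{E:list}
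\cL_n(D):=\bigcup_{m:\ R^{n/3}\leq Q_m\leq R^{18n}}\ \ \bigcup_{i=-4}^{33}\Lambda\left(D,\ \lambda_n,\ \lambda_n^i\,\frac{R^n}{Q_m}\right).
\end{equation}
By \eqref{E:count} with $T=R^{n/3}$, this set has at most $N\cdot38\cdot2=K$ lines. Alice plays the strategy of Lemma \ref{L:game} for these sets.

\subsection{Proof of Theorem \ref{T:seq}}
Let $z=(x,y)$ be the outcome of the game, and choose $n_0\geq1$ such that \eqref{E:avoid} holds for all $n\geq n_0$. We claim that every term $Q=Q_m\geq R^{18n_0}$ satisfies
\begin{equation}\label{E:claim}
Q\la qx\ra\la qy\ra>R^{-18}\qquad\text{for all }1\leq q\leq Q.
\end{equation}
This gives the theorem with $C=18K$.

Suppose that \eqref{E:claim} fails for some $q$. Let $\lambda$ be the largest of the numbers $R,R^2,R^4,R^8,\ldots$ such that
\begin{equation}\label{E:lambda}
\lambda^{18}\leq R^{18}\,Q/q.
\end{equation}
It exists because $q\leq Q$. Since $\lambda^2$ does not satisfy \eqref{E:lambda}, we have
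\begin{equation}\label{E:qQ}
q\leq Q<\lambda^{36}q.
\end{equation}
Moreover, $q\la qx\ra\la qy\ra\leq R^{-18}q/Q\leq\lambda^{-18}$. So Lemma \ref{L:attach} gives a form $\ell$ of height $\xi\leq q$ that satisfies \eqref{E:attach} with $\delta=\lambda^{-9}$.

The interval $(\lambda^2q\xi,\lambda^4q\xi]$ contains a power $\lambda^k$ with $k$ odd and positive. Write $\lambda=R^h$ and $n=hk$. As $h$ is a power of $2$, we obtain
\begin{equation}\label{E:n}
\lambda_n=\lambda\qquad\text{and}\qquad\lambda^2q\xi<R^n\leq\lambda^4q\xi.
\end{equation}
We now check that $Q$ and $\xi$ fall into the ranges used in \eqref{E:list} for this $n$.

\smallskip
\noindent\textit{The range of $Q$.} By \eqref{E:qQ} and \eqref{E:n},
$$
Q<\lambda^{36}q\leq(\lambda^2q\xi)^{18}<R^{18n}.
$$
In particular $n>n_0$. On the other hand, \eqref{E:n}, $\xi\leq q$, \eqref{E:lambda}, and $Q\geq R^4$ give
$$
R^n\leq\lambda^4q^2\leq R^4(Q/q)^{2/9}q^2\leq R^4Q^2\leq Q^3.
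$$
Hence $R^{n/3}\leq Q\leq R^{18n}$.

\smallskip
\noindent\textit{The range of $\xi$.} Again by \eqref{E:qQ} and \eqref{E:n},
$$
\lambda^{-4}\frac{R^n}{Q}\leq\lambda^{-4}\frac{R^n}{q}\leq\xi<\lambda^{-2}\frac{R^n}{q}<\lambda^{34}\frac{R^n}{Q}.
$$
Hence $M\leq\xi<\lambda M$ with $M=\lambda^iR^n/Q$ for some integer $i\in[-4,33]$.

\smallskip
It follows that $\Lambda(D_n,\lambda,M)\subset\cL_n(D_n)$, where $D_n\ni z$ is the ball from Lemma \ref{L:game}. By \eqref{E:n}, the second condition in \eqref{E:scale} holds with $\rho=R^{-n}$. So Lemma \ref{L:two} gives a line $L\in\cL_n(D_n)$ with
$$
\dist(z,L)\leq\lambda^{-2}R^{-n}\leq R^{-n-2}.
$$
This contradicts \eqref{E:avoid} and proves \eqref{E:claim}. \qed

\subsection{Proof of Theorem \ref{T:main}}
Apply Theorem \ref{T:seq} to $Q_m=2^{2^m}$. The set $E$ contains the HAW set $E_{\bQ}$, so it is HAW. \qed

\end{document}
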